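\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Tot}{Tot}

\title[Configuration spaces via square-free monomials]
{Betti numbers of configuration spaces\\ via square-free monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

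\begin{abstract}
We give a short proof of Knudsen's theorem, which expresses the rational
homology of the unordered configuration spaces of a manifold as Lie algebra
homology. Treating each simplex of a triangulation as a variable, we reduce
the theorem to the case of a finite set, where it is the Koszul resolution of
$\Q[x]/(x^2)$. The reduction uses only Poincar\'e duality and the
Eilenberg--Zilber theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a manifold $M$, let $\Conf_k(M)\subseteq M^k$ be the space of $k$-tuples
of distinct points, and let
\[
B_k(M)=\Conf_k(M)/\Sigma_k
\]
be the unordered configuration space. Our purpose is to give an elementary
proof of the main theorem of \cite{Knudsen}.

\begin{theorem}[Knudsen]\label{main}
For every $n$-manifold $M$, we have
\[
\bigoplus_{k\geq0}H_*(B_k(M);\Q)\cong
H^\Lie\big(H_c^{-*}(M;\Lie(\Q^w[n-1]))\big)
\]
as bigraded vector spaces.
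\end{theorem}

In this formula, $\Lie(\Q^w[n-1])$ is the free graded Lie algebra on the
shifted orientation sheaf, $H_c^{-*}$ is cohomology with compact supports, and
$H^\Lie$ is Lie algebra homology. The second grading, called \emph{weight}, is
$k$ on the left and counts occurrences of the Lie generator on the right. The
manifold need not be compact, connected, or orientable. The versions of the
theorem for twisted coefficients and for manifolds with boundary follow from
the same proof (see \S\ref{variations}), and $\Q$ may be replaced by any field
of characteristic zero.

The odd-dimensional case goes back to B\"odigheimer--Cohen--Taylor \cite{BCT},
and the case of closed, orientable, nilpotent manifolds of even dimension to
F\'elix--Thomas \cite{FT}. Knudsen's proof of the general case rests on
factorization homology, higher enveloping algebras, and two formality results.
Other routes pass through Getzler's resolution for ordered configuration
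spaces \cite{Getzler1,Getzler2}, its generalization by Petersen
\cite{Petersen}, or factorization algebras, as in the work of H\^o \cite{Ho1}.

The simplest earlier proof known to us, and the closest to ours, is that of
Randal-Williams \cite{RW}, which builds on ideas of Banerjee \cite{Banerjee}.
He assembles Thom spaces over the $B_k(M)$ into a topological commutative
monoid and proves that it is the \emph{derived} quotient of a free monoid by a
diagonal. This takes an equivariant cofibration lemma, a flatness theorem
proved by an induction with homotopy pushouts, and a bar construction
\cite[\S3]{RW}. He then passes to chains, changes models along a homotopy
commutative square of algebras, and computes the resulting Tor groups by a
Koszul complex \cite[\S2.2]{RW}.

We keep the idea of dividing by the diagonal, but we do so only for finite
sets. If $M$ is finite, its configurations are its subsets, which index the
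monomial basis of $\Q[x_s:s\in M]/(x_s^2)$. This algebra is resolved by
adjoining odd variables $y_s$ with $\delta y_s=x_s^2$, and the resolution is
the Chevalley--Eilenberg cochain complex that Theorem \ref{main} predicts for
$n=0$. The point is that the resolution is functorial for \emph{all} maps of
finite sets, injective or not. It can therefore be applied to the set of
$q$-simplices of a triangulated manifold for all $q$ at once. We obtain two
explicit quasi-isomorphisms
\[
E\longrightarrow \Tot K\longrightarrow \Tot R,
\]
where $R$ consists of square-free monomials in the simplices, $K$ is its
resolution, and $E$ is the Chevalley--Eilenberg cochain complex. In comparison
with \cite{RW}, the whole theorem on the derived quotient is replaced by the
fact that $x^2$ is not a zero divisor in $\Q[x]$. No Thom spaces, bar
constructions, derived tensor products, or homotopies of algebra maps are
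needed.

The individual ingredients are known. Up to twisting and regrading, $\Tot R$
is Pirashvili's higher Hochschild complex \cite{Pirashvili} of the dual
numbers, whose relation to configuration spaces is explained by H\^o
\cite{Ho2} and Gadish--Hainaut \cite{GH}. Replacing an algebra by a free
differential graded model is a standard way to compute higher Hochschild
homology (see \cite{Pirashvili,GTZ}, and see \cite{DT} for a calculation with
the dual numbers over the torus). The correction terms $\gamma_j$ in
Proposition \ref{model} play the role of the chain homotopy in
\cite[\S2.2]{RW}. Our contribution is the short route from these ideas to the
full theorem, and we use no result from the papers just cited.

In \S\ref{simplicial}, we recall the shuffle product. The three steps of the
argument occupy \S\ref{calculations}, and in \S\ref{configurations} we deduce
Theorem \ref{main} and its variants.

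\begin{conventions}
\begin{enumerate}
\item As in \cite{Knudsen}, an $n$-manifold $M$ is the interior of a compact
smooth manifold $\overline M$ with possibly empty boundary. The pair
$(\overline M,\partial\overline M)$ admits a finite triangulation
\cite[10.6]{Munkres}.
\item Gradings are homological, $[r]$ raises degrees by $r$, and $H^{-*}$
places $H^p$ in degree $-p$. The Koszul sign rule applies to degree and not to
weight. We write $\Sym$ for the free graded commutative algebra and $A(k)$ for
the weight $k$ part of $A$. The dual $A^\vee$ is formed in each degree and
weight separately.
\item Poincar\'e duality is the isomorphism
$H_c^{-*}(N;\Q^w\otimes L)[d]\cong H_*(N,\partial N;L)$, natural for
homeomorphisms, where $N$ is any topological $d$-manifold and $L$ is a local
system \cite[V.9]{Bredon}.
\item Filtrations are increasing and exhaustive, with $F_{-1}=0$. By the five
lemma, a filtered chain map is a quasi-isomorphism whenever its associated
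graded map is.
\end{enumerate}
\end{conventions}

\section{Simplicial Algebras}\label{simplicial}

Let $A$ be a simplicial chain complex, with internal degree $|\cdot|$ and
internal differential $\delta$. Its (unnormalized) total complex is
$\Tot A=\bigoplus_{q\geq0}A_q[q]$ with differential $\partial+\delta$, where
$\partial a=(-1)^{|a|}\sum_i(-1)^id_ia$. We abbreviate $H(\Tot A)$ to $H(A)$.
Tensor products and symmetric powers of simplicial objects are formed in each
simplicial degree.

\begin{theorem}[Eilenberg--Zilber, Eilenberg--Mac Lane]\label{EZ}
The shuffle map
\[
\Tot A\otimes\Tot B\longrightarrow\Tot(A\otimes B)
\]
is a natural chain map, and it is unital, associative, and symmetric. When the
internal differentials vanish, it is a quasi-isomorphism.
\end{theorem}

See \cite[\S5]{EM} and \cite[VIII.8]{MacLane} for the case of simplicial
vector spaces. An internal grading only inserts the Koszul sign $(-1)^{p|b|}$
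on $a\otimes b\in A_p\otimes B_q$, and compatibility with $\delta$ follows
from naturality. In particular, if $A$ is a simplicial commutative
differential graded algebra, then $\Tot A$ is a graded commutative algebra on
which $\partial$ and $\delta$ are anticommuting derivations.

\begin{corollary}\label{Kunneth}
For a simplicial graded vector space $U$, the inclusion $U\to\Sym(U)$ induces
an isomorphism of algebras $\Sym(H(U))\cong H(\Sym(U))$.
\end{corollary}

\begin{proof}
The iterated shuffle map induces a $\Sigma_j$-equivariant isomorphism
$H(U)^{\otimes j}\cong H(U^{\otimes j})$ for each $j$, and taking
$\Sigma_j$-coinvariants is exact in characteristic zero.
\end{proof}

\section{Calculations}\label{calculations}

\subsection{Square-free monomials}

Triangulate $(\overline M,\partial\overline M)$, order the vertices, and let
$(X,Y)$ be the associated pair of simplicial sets. Thus $X_q$ is the finite
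set of weakly increasing sequences of $q+1$ vertices lying in a common
simplex, and $M=|X|\setminus|Y|$. Let $\widetilde X\to X$ be the orientation
double cover, with deck transformation $\tau$.

Let $V_q$ be the vector space generated by symbols $x_s$ of degree $-n$ and
weight $1$, for $s\in\widetilde X_q$. If $n$ is even, let $W_q$ be generated
by symbols $y_s$ of degree $1-2n$ and weight $2$; if $n$ is odd, put $W_q=0$.
The relations are
\[
x_{\tau s}=-x_s,\qquad y_{\tau s}=y_s,\qquad
x_s=0\ \text{ and }\ y_s=0\ \text{ if $s$ lies over $Y$}.
\]
Faces and degeneracies act on the subscripts. By the definition of twisted
chains,
\begin{equation}\label{chains}
\Tot V=C_*(X,Y;\Q^w)[-n]\quad\text{and, for $n$ even,}\quad
\Tot W=C_*(X,Y;\Q)[1-2n].
\end{equation}

\begin{definition}
The simplicial algebra of \emph{square-free monomials} is given by
\[
R_q=\Sym(V_q)/(x_s^2:s\in\widetilde X_q).
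\]
\end{definition}

\begin{proposition}\label{duality}
For each $k\geq0$, there is an isomorphism $H(R(k))^\vee\cong H_*(B_k(M);\Q)$.
\end{proposition}

\begin{proof}
A $q$-simplex of $X^k$ is a $k$-tuple of $q$-simplices of $X$. Let
$Z\subseteq X^k$ be the simplicial subset of tuples having two equal entries
or an entry in $Y$. Geometric realization preserves finite products, images,
and unions, so $|Z|$ is a subcomplex of the finite complex $|X|^k$ with
complement $\Conf_k(M)$.

Divide $V_q^{\otimes k}$ by the tensors $x_{s_1}\otimes\cdots\otimes x_{s_k}$
in which two of the $s_i$ have the same image in $X$. The quotient is
$C_q(X^k,Z;(\Q^w)^{\boxtimes k})$, placed in internal degree $-nk$. The group
$\Sigma_k$ acts on it by permuting coordinates and multiplying by the Koszul
sign $\sgn^n$, and the coinvariants are $R_q(k)$. The cohomology of a finite
CW pair is the compactly supported cohomology of the complement, and $\Q^w$ is
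self-dual, so
\begin{equation}\label{compact}
H(R(k))^\vee\cong
\Big(H_c^{-*}\big(\Conf_k(M);(\Q^w)^{\boxtimes k}\otimes\sgn^n\big)[nk]
\Big)^{\Sigma_k}.
\end{equation}

Exchanging two $n$-dimensional factors multiplies a product orientation by
$(-1)^n$. Hence $(\Q^w)^{\boxtimes k}\otimes\sgn^n$ is the orientation sheaf
of $\Conf_k(M)$ with its natural $\Sigma_k$-action. By Poincar\'e duality, the
right side of \eqref{compact} is $H_*(\Conf_k(M);\Q)^{\Sigma_k}$, which is
$H_*(B_k(M);\Q)$ by transfer.
\end{proof}

\subsection{Resolving the squares}

\begin{definition}
Let $K$ be the simplicial commutative differential graded algebra
\[
K=\Sym(V\oplus W),\qquad \delta x_s=0,\qquad \delta y_s=x_s^2.
\]
\end{definition}

The differential is well defined because $x_{\tau s}^2=x_s^2$. It preserves
weight and commutes with faces and degeneracies.

\begin{proposition}\label{Koszul}
The map $\Tot K\to\Tot R$ given by $x_s\mapsto x_s$ and $y_s\mapsto0$ is a
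quasi-isomorphism.
\end{proposition}

\begin{proof}
If $n$ is odd, then $W=0$ and $x_s^2=0$, so $K=R$. Suppose that $n$ is even.
After filtering by simplicial degree, it suffices to show that each
$K_q\to R_q$ is a quasi-isomorphism. Choose one lift of each element of
$X_q\setminus Y_q$. This identifies $K_q\to R_q$ with a finite tensor product
of copies of
\[
\big(\Q[x]\oplus\Q[x]y,\ \delta y=x^2\big)\longrightarrow\Q[x]/(x^2),
\]
which is a quasi-isomorphism because multiplication by $x^2$ is injective on
$\Q[x]$.
\end{proof}

\subsection{A small model}

By Corollary \ref{Kunneth}, the homology of $\Tot K$ with respect to
$\partial$ alone is the free algebra
\[
E=\Sym(H(V)\oplus H(W)).
\]
We equip $E$ with the differential $\delta_*$ induced by $\delta$. It is a
derivation that vanishes on $H(V)$ and carries $H(W)$ into
$H(\Sym^2(V))=\Sym^2(H(V))$.

\begin{proposition}\label{model}
There is a weight-preserving quasi-isomorphism
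$\varphi:(E,\delta_*)\to(\Tot K,\partial+\delta)$.
\end{proposition}

\begin{proof}
Choose homogeneous bases $\{a_i\}$ of $H(V)$ and $\{b_j\}$ of $H(W)$, with
representing cycles $\alpha_i\in\Tot V$ and $\beta_j\in\Tot W$. Write
$\delta_*b_j=f_j(a)$, where $f_j$ is a quadratic polynomial in the $a_i$. By
the definition of $\delta_*$, the $\partial$-cycles $f_j(\alpha)$ and
$\delta\beta_j$ are homologous in $\Tot\Sym^2(V)$, so
\[
f_j(\alpha)=\delta\beta_j+\partial\gamma_j
\]
for some $\gamma_j\in\Tot\Sym^2(V)$ of the same total degree as $\beta_j$.
Since $E$ is free, the formulas
\[
\varphi(a_i)=\alpha_i,\qquad\varphi(b_j)=\beta_j+\gamma_j
\]
define a weight-preserving map of algebras. We check on generators that it is
a chain map. As $\delta$ vanishes on $\Sym(V)$, we have
$(\partial+\delta)\alpha_i=0$ and
\[
(\partial+\delta)(\beta_j+\gamma_j)=\delta\beta_j+\partial\gamma_j
=f_j(\alpha)=\varphi(\delta_*b_j).
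\]

Now filter $E$ by the number of factors from $H(W)$, and $\Tot K$ by the
number of factors from $W$. The map $\varphi$ is filtered. Both $\delta_*$ and
$\delta$ lower the filtration, and $\gamma_j$ has lower filtration than
$\beta_j$. The associated graded map is therefore the algebra map
$(E,0)\to(\Tot K,\partial)$ with $a_i\mapsto\alpha_i$ and
$b_j\mapsto\beta_j$, which induces the identity of $E$ on homology.
\end{proof}

\begin{remark}
The equation $\delta\gamma_j=0$ is the reason that one correction suffices,
and hence that no Massey products of $M$ enter the answer.
\end{remark}

\section{Configuration Spaces}\label{configurations}

\subsection{The main result}

It remains to recognize $E$, which is a matter of unwinding definitions. The
homology of a graded Lie algebra $\g$ is that of the Chevalley--Eilenberg
complex $CE(\g)$. This is the coalgebra $\Sym(\g[1])$ with the coderivation
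determined by
\[
D(\sigma\xi\cdot\sigma\eta)=(-1)^{|\xi|}\sigma[\xi,\eta],
\]
where $\sigma$ denotes the shift.

The free graded Lie algebra on a generator $e$ of degree $n-1$ has basis
$\{e\}$ if $n$ is odd and $\{e,[e,e]\}$ if $n$ is even, and the monodromy
$e\mapsto-e$ fixes $[e,e]$. So the Lie algebra of Theorem \ref{main} is
\[
\g=H_c^{-*}(M;\Q^w)\,e\ \oplus\ H_c^{-*}(M;\Q)\,[e,e].
\]
If $n$ is odd, the second summand and the bracket vanish. If $n$ is even, the
second summand is central and $[ue,ve]=(-1)^{|v|}(u\smile v)[e,e]$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $H_c^*(M)=H^*(X,Y)$ with either system of coefficients, \eqref{chains}
gives $\g[1]^\vee=H(V)\oplus H(W)$. This space is finite dimensional and we
are in characteristic zero, so $CE(\g)^\vee=E$ as algebras. We compare the
derivations $D^\vee$ and $\delta_*$ on generators. Both vanish on $H(V)$ and
carry $H(W)$ into $\Sym^2(H(V))$, so we may assume that $n$ is even.

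The map $\delta:W\to\Sym^2(V)$ is the diagonal
$\Delta:y_s\mapsto x_s\otimes x_s$ followed by multiplication, and
$\Delta_*:H(W)\to H(V)\otimes H(V)$ is by definition dual to the cup product.
Let $b\in H(W)$ and $u,v\in H_c^{-*}(M;\Q^w)$ be homogeneous, and put
$z=\sigma(ue)\cdot\sigma(ve)$. Then
\begin{align*}
\langle\delta_*b,z\rangle
&=\langle\Delta_*b,\ u\otimes v+(-1)^{|u||v|}v\otimes u\rangle
=2\langle b,u\smile v\rangle,\\
\langle b,Dz\rangle&=(-1)^{|u|+|v|+1}\langle b,u\smile v\rangle.
\end{align*}
When these numbers are nonzero, $|u|+|v|$ is determined by the degree of $b$.
Thus $\delta_*b=\pm2D^\vee b$, with a sign depending only on that degree.
Rescaling each homogeneous part of $H(W)$ by this factor gives a
weight-preserving isomorphism of complexes $(E,\delta_*)\cong CE(\g)^\vee$.

Each weight of $E$ is finite dimensional, so Propositions \ref{model},
\ref{Koszul}, and \ref{duality}, in that order, give
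\[
H^\Lie(\g)(k)\cong H(E(k))^\vee\cong H(K(k))^\vee\cong H(R(k))^\vee
\cong H_*(B_k(M);\Q).\qedhere
\]
\end{proof}

\begin{example}
Let $M=S^n$ with $n>0$ even. Then $E=\Q[p,a]\otimes\Lambda[b,c]$, with
generators of degrees $0$, $-n$, $1-n$, $1-2n$ and weights $1,1,2,2$, and with
$\delta_*b=2pa$ and $\delta_*c=a^2$. For $k\geq3$, the homology in weight $k$
has basis $\{p^k,\ p^{k-3}(ab-2pc)\}$. We recover the known fact that
$B_k(S^n)$ then has the rational homology of $S^{2n-1}$.
\end{example}

\subsection{Variations}\label{variations}

Once $(X,Y)$ and $\widetilde X$ were chosen, we used that $M$ is a manifold
only in the last paragraph of the proof of Proposition \ref{duality}.
Everywhere else, the pair, the double cover, and the integer $n$ were
arbitrary. Stopping at \eqref{compact}, we have therefore proved the
following.

\begin{theorem}\label{general}
Let $(X,Y)$ be a pair of finite simplicial complexes, $M=|X|\setminus|Y|$, $L$
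the sign local system of a double cover of $X$, and $r$ an integer. Then
\[
\bigoplus_{k\geq0}
\Big(H_c^{-*}\big(\Conf_k(M);L^{\boxtimes k}\otimes\sgn^r\big)[rk]
\Big)^{\Sigma_k}
\cong H^\Lie\big(H_c^{-*}(M;\Lie(L[r-1]))\big)
\]
as bigraded vector spaces.
\end{theorem}

The variants in \cite[\S4.2]{Knudsen} are special cases.

\begin{corollary}[Knudsen]
There are the following isomorphisms of bigraded vector spaces.
\begin{enumerate}
\item If $M$ is an $n$-manifold and $r$ is the even element of $\{n,n+1\}$,
then
\[
\bigoplus_{k\geq0}H_*(B_k(M);\Q^w)[(r-n)k]\cong
H^\Lie\big(H_c^{-*}(M;\Lie(\Q[r-1]))\big).
\]
\item Let $M$ be a compact triangulated $n$-manifold with boundary, or the
complement in such a manifold of a subcomplex of its boundary. Let
$\partial B_k(M)$ be the space of configurations that meet $\partial M$. Then
\[
\bigoplus_{k\geq0}H_*(B_k(M),\partial B_k(M);\Q)\cong
H^\Lie\big(H_c^{-*}(M;\Lie(\Q^w[n-1]))\big).
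\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $L=\Q$ in Theorem \ref{general}. The $k$th summand on the left
is then $H_c^{-*}(B_k(M);\Q)[rk]$, and we apply Poincar\'e duality to
$B_k(M)$. For (2), take $L=\Q^w$ and $r=n$. Here $\Conf_k(M)$ is a topological
manifold whose boundary consists of the configurations that meet $\partial M$,
and we conclude by Poincar\'e duality and transfer, as in Proposition
\ref{duality}.
\end{proof}

\end{document}
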